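\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vvec}{\mathrm{Vec}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
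\DeclareMathOperator{\HH}{H}

\begin{document}
\title{On cyclotomic forms of weakly group-theoretical fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be a weakly group-theoretical fusion category of Frobenius--Perron dimension $n$. We show that in suitable bases all $6j$-symbols of $\C$ lie in the field of $8n^3$-th roots of unity. Then we show that module categories, surjective tensor functors and braidings also descend to explicit cyclotomic fields. Consequently, Brauer's theorem on splitting fields extends to every weakly group-theoretical semisimple Hopf algebra, and the Davidovich--Hagge--Wang conjecture, which is false in general, holds for every weakly group-theoretical modular category.
\end{abstract}

\section{Introduction}

Let $\C$ be a fusion category over $\CC$ and let $K\subset\CC$ be a subfield. One says that $\C$ has a \emph{split form} over $K$ if its $6j$-symbols lie in $K$ for some choice of bases. By a classical theorem of Brauer, the category $\Rep(G)$ of representations of a finite group has a split form over a cyclotomic field. Etingof, Nikshych and Ostrik asked in \cite[Section 2]{ENO1} whether the same holds for all fusion categories. Davidovich, Hagge and Wang conjectured that it holds for all modular categories, together with their ribbon structures \cite[Conjecture 4.5]{DHW}.

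Both statements fail in general. The first was disproved by Morrison and Snyder \cite{MS}, and the second by Gannon, Schopieray and Yadav \cite{GSY}; see \cite{GRW} for further examples. All these counterexamples have irrational Frobenius--Perron dimension. They leave open the case closest to Brauer's theorem, namely semisimple Hopf algebras and, more generally, fusion categories of integer dimension. Every known category of this kind is \emph{weakly group-theoretical} \cite{ENO3}, i.e.\ Morita equivalent to a category obtained from $\vvec$ by a sequence of group extensions.

In this paper we answer both questions affirmatively for the whole weakly group-theoretical class. Write $\mu_m$ for the group of $m$-th roots of unity. Our main result is the following (see Theorem \ref{main}).

\begin{theo}\label{introA}
A weakly group-theoretical fusion category of Frobenius--Perron dimension $n$ has a split form over $\QQ(\mu_{8n^3})$.
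\end{theo}

\begin{remk}
For group-theoretical categories, the existence of a cyclotomic form is a well known consequence of Brauer's theorem. For some other families, such as the Tambara--Yamagami categories \cite{TY}, it can be read off from explicit formulas. General descent criteria are developed in \cite{EG,Ga}. The closest results we know that cover all weakly group-theoretical categories concern unitarity \cite{GHR} and property F \cite{GN,LR}.
\end{remk}

The obvious induction on a sequence of extensions meets the following problem. The obstruction of \cite{ENO2} to the associativity of a $G$-extension over $K$ lies in $\HH^4(G,K^\times)$. For $G=\Z/p$ this group is $K^\times/(K^\times)^p$, while $\HH^4(G,\CC^\times)=0$. So a priori an extension may require a $p$-th root of an arbitrary element of $K$, and such a root is usually not cyclotomic.

We solve this problem with the \emph{$G$-quasi-monoidal categories} used by Johnson-Freyd, Ostrik and Yu \cite{JOY} to compute relative Witt groups. In such a category the pentagon commutes only up to a $4$-cocycle on $G$, the pentagonicity defect. First we use a theorem of Natale \cite{Na} to reduce Theorem \ref{introA} to the study of one $G$-extension $\D$ of $\vvec_A$, where $A$ is abelian of square-free exponent $e$. Then we give up the pentagon axiom and twist $\D$ into a $G$-quasi-monoidal category whose associators are unitary matrices of Gaussian type. The defect of this category is a ratio of Gauss sums and has absolute value one, so it takes values in $\mu_{8e}$. Hence the pentagon axiom can be restored using only roots of unity.

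From Theorem \ref{introA} we deduce the following (see Theorems \ref{hopf} and \ref{braided}).

\begin{theo}\label{introB}
\begin{enumerate}
\item[(i)] Let $\cH$ be a semisimple Hopf algebra of dimension $n$ such that $\Rep(\cH)$ is weakly group-theoretical, and let $K=\QQ(\mu_{64n^6})$. Then $\cH\cong\cH_K\otimes_K\CC$ for a Hopf algebra $\cH_K$ such that both $\cH_K$ and $\cH_K^*$ are products of matrix algebras over $K$.
\item[(ii)] A weakly group-theoretical braided (respectively, ribbon) fusion category of Frobenius--Perron dimension $n$ has a split braided (respectively, ribbon) form over $\QQ(\mu_{64n^{12}})$.
\end{enumerate}
\end{theo}

By \cite[Theorem 1.6]{ENO3}, these results apply to all fusion categories and semisimple Hopf algebras of dimension $p^aq^b$, with $p,q$ prime. They apply to all fusion categories of integer dimension if these are always weakly group-theoretical, as asked in \cite{ENO3}. We do not address that question.

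Section \ref{prelim} collects the results that we quote. Section \ref{structure} contains the reduction to extensions of $\vvec_A$. Section \ref{gauss} is linear algebra, which is applied in Section \ref{defect} to compute the defect. Theorem \ref{introA} is proved in Section \ref{forms}. In Section \ref{functors} we prove Theorem \ref{introB} and pose two questions.

\section{Preliminaries}\label{prelim}

Our general reference for fusion categories is \cite{EGNO}. A \emph{split $K$-form} of a semisimple category $\C$ is a semisimple $K$-linear category $\C_K$ in which $\End(x)=K$ for all simple $x$, together with an equivalence $\C_K\otimes_K\CC\simeq\C$. If $\C$ has a tensor, braided, pivotal or module structure, this structure is required to come from $\C_K$. Morphisms coming from $\C_K$ are called \emph{rational}.

Choose bases in the spaces $\Hom(x\otimes y,z)$, for $x,y,z$ simple objects of a fusion category $\C$. Each bracketing of a product of simple objects $x_1\otimes\dots\otimes x_k$ then gives a \emph{tree basis} of $\Hom(x_1\otimes\dots\otimes x_k,z)$. For $k=3$ the transition matrices between the two tree bases are the \emph{$F$-matrices}, and their entries are the $6j$-symbols. The category $\C$ has a split $K$-form if and only if the bases can be chosen so that the $6j$-symbols lie in $K$, see \cite[Section 2.1]{MS} or \cite[Proposition 2.2]{Ga}. We impose no normalization when $x$ or $y$ is the unit object, since any rational isomorphism $\one\otimes\one\to\one$ makes $\one$ a unit of $\C_K$ in the sense of \cite[2.1]{EGNO}.

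A \emph{$G$-extension} of a fusion category $\A$ is a faithfully graded fusion category $\D=\bigoplus_{g\in G}\D_g$ with $\D_1\simeq\A$. Multiplying the associator of $\D$ by a $3$-cochain $\lambda$ on $G$ gives a $G$-quasi-monoidal category $\D^\lambda$. Its pentagon commutes up to the defect cocycle $\partial\lambda$, see \cite[Section 4]{JOY}. We will use the following fact twice.

\begin{lemm}\label{cochain}
Let $G$ be a finite group, let $i\ge1$, and let $\lambda\in C^i(G,\CC^\times)$. If $\partial\lambda$ takes values in $\mu_m$, then $\lambda/\partial\beta$ takes values in $\mu_{m|G|}$ for some $\beta\in C^{i-1}(G,\CC^\times)$.
\end{lemm}
\begin{proof}
The cochain $\lambda^m$ is a cocycle, and $|G|$ annihilates $\HH^i(G,\CC^\times)$. Thus $\lambda^{m|G|}=\partial\gamma$ for some $\gamma$. Take any $\beta$ with $\beta^{m|G|}=\gamma$.
\end{proof}

The \emph{core} of a braided fusion category is the de-equivariantization $(\E')_G$, where $\E=\Rep(G)$ is a maximal Tannakian subcategory and $\E'$ is its centralizer. We quote the following results.

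\begin{enumerate}
\item[(P1)] The weakly group-theoretical class is closed under Deligne products, extensions, Morita equivalence and Drinfeld centers \cite[Proposition 4.1]{ENO3}.
\item[(P2)] If $\cZ(\C)$ contains a Tannakian subcategory $\E=\Rep(G)$ with $(\E')_G\simeq\cZ(\A)$ as braided categories, then $\C$ is Morita equivalent to a $G$-extension of $\A$ \cite[Theorem 1.3]{ENO3}.
\item[(P3)] A core has no nontrivial Tannakian subcategory stable under all braided autoequivalences \cite[Corollary 5.19]{DGNO}. The core of a Drinfeld center is a Drinfeld center \cite[Propositions 5.4 and 5.8]{DMNO}.
\item[(P4)] The core of a weakly group-theoretical braided fusion category is either pointed, or the Deligne product of a pointed category and an Ising braided category \cite[Theorem 1.1]{Na}.
\item[(P5)] Let $\C$ be weakly group-theoretical with $\FPdim(\C)=n$. Then $\C$ has a spherical structure whose dimensions are the Frobenius--Perron dimensions. For simple $x$, the number $\FPdim(x)^2$ is an integer dividing $n^2$. See \cite[Propositions 8.23, 8.24, 8.27]{ENO1} and \cite[Theorem 1.5]{ENO3}.
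\item[(P6)] The order of the twist of a modular category of global dimension $D$ divides $D^3$ \cite{E}.
\item[(P7)] (Brauer) If $\Gamma$ is a finite group and $\mu_{|\Gamma|}\subset K$, then $K[\Gamma]$ is a product of matrix algebras over $K$ \cite[12.3]{Se}.
\end{enumerate}

\section{Equivalence $\C\simeq{}_Q\D_Q$}\label{structure}

For a metric group $(\Gamma,q)$ we write $\C(\Gamma,q)$ for the corresponding pointed braided category, and $b(x,y)=q(x+y)/q(x)q(y)$. A subgroup $L$ is \emph{isotropic} if $q|_L=1$, and \emph{Lagrangian} if moreover $L=L^\perp$.

\begin{lemm}\label{core}
Let $\C$ be weakly group-theoretical and let $\B$ be the core of $\cZ(\C)$. If $\A$ is a fusion category with $\cZ(\A)\simeq\B$, then $\A\simeq\vvec_A$ for an abelian group $A$ of square-free exponent.
\end{lemm}
\begin{proof}
Use the spherical structures with positive dimensions. The multiplicative central charge is $1$ for a Drinfeld center, an $8$th root of unity for a non-degenerate pointed category, and a primitive $16$th root of unity for an Ising category \cite[Section 6 and Appendix B]{DGNO}. So by (P4) we have $\B\simeq\C(\Gamma,q)$. By (P3), no nonzero isotropic subgroup of $\Gamma$ is stable under $O(\Gamma,q)$.

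The forgetful functor $\cZ(\A)\to\A$ is surjective. Hence $\A$ is pointed, and its group of simple objects is $\Gamma/L$ for a subgroup $L$. A central object lying over $\one$ has trivial self-braiding, so $L$ is isotropic. Since $|\Gamma|=|\Gamma/L|^2$, it is Lagrangian.

For a prime $p$ let $S=p\Gamma\cap\Gamma[p]$. The form $b$ is trivial on $S$, so $q|_S$ is a character, and its values are $\pm1$ because $q(-s)=q(s)$. The kernel of this character is isotropic and $O(\Gamma,q)$-stable, hence zero. Suppose $S\ne0$. Then $p=2$ and $S=\{0,f\}$ with $q(f)=-1$, so $f\notin L$. Therefore $L$ has no element of order $4$. As $f\in2\Gamma$ has order $2$, it follows that $f\in L^\perp=L$, a contradiction. Thus $S=0$ for all $p$, that is, $\Gamma$ has square-free exponent.

On the $2$-part $\Gamma_2$ the function $q(y)^2=b(y,y)$ is a character. It equals $b(w,y)$ for a unique $w\in\Gamma_2$. The element $w$ is fixed by $O(\Gamma,q)$ and lies in $L^\perp=L$. Hence $w=0$, and $q$ takes values $\pm1$ on $\Gamma_2$.

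It follows that every $p$-part $\Gamma_p$ is a non-degenerate quadratic space over $\mathbb F_p$, in which $L_p$ is totally singular of half the dimension. Such a subspace has a totally singular complement. So $\Gamma=L\oplus A$ with $q|_A=1$. The forgetful functor restricts to a tensor functor $\vvec_A\simeq\C(A,1)\to\A$ which is bijective on simple objects, hence is an equivalence.
\end{proof}

For an algebra $Q$ in $\D$ we write ${}_Q\D_Q$ for the category of $Q$-bimodules.

\begin{prop}\label{presentation}
Let $\C$ be weakly group-theoretical. There exist an abelian group $A$ of square-free exponent, a $G$-extension $\D$ of $\vvec_A$, and a separable algebra $Q\in\D$ such that
\begin{enumerate}
\item[(i)] $\C\simeq{}_Q\D_Q$, and in particular $\FPdim(\C)=|A||G|$;
\item[(ii)] $Q=\bigoplus_{h\in H}h$, where $H$ is a group of invertible objects of $\D$ on which $\deg:H\to G$ is injective.
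\end{enumerate}
\end{prop}
\begin{proof}
Let $\B$ be the core of $\cZ(\C)$. By (P2) and (P3), $\C$ is Morita equivalent to a $G$-extension $\widetilde\D$ with $\cZ(\widetilde\D_1)\simeq\B$. Thus $\C\simeq{}_R\widetilde\D_R$, where $R=\underline{\End}(m)$ for a simple object $m$ of a semisimple $\widetilde\D$-module category. The degree one part $R_1$ of $R$ is the internal End of $m$ with respect to $\widetilde\D_1$, so it is a connected separable algebra.

Put $\D={}_{R_1}\widetilde\D_{R_1}$. This fusion category is faithfully $G$-graded and $\D_1$ is Morita equivalent to $\widetilde\D_1$. By Lemma \ref{core} we have $\D_1\simeq\vvec_A$. Let $Q$ be $R$ regarded as an algebra in $\D$. Then ${}_Q\D_Q\simeq\C$, the category $\D_Q={}_{R_1}\widetilde\D_R$ of right $Q$-modules is semisimple, and the degree one part of $Q$ is $\one$.

For simple $x\in\D$, comparison of degrees gives
\[
\End_Q(x\otimes Q)=\Hom(x,x\otimes Q)=\Hom(x,x\otimes\one)=\CC,
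\]
so $x\otimes Q$ is a simple module. Since $\Hom(x,Q)=\Hom_Q(x\otimes Q,Q)$, the object $x$ occurs in $Q$ if and only if $x\otimes Q\cong Q$ as modules, and then it occurs once. Such an $x$ has $\FPdim(x)=1$, and these objects form a group $H$. The kernel of $\deg$ on $H$ is trivial because the degree one part of $Q$ is $\one$.
\end{proof}

\section{Gaussian matrices}\label{gauss}

The material of this section is a version of the stabilizer formalism of quantum information theory, see e.g.\ \cite{DD,Gr}. We give proofs because we need exact control of the scalars.

\subsection{Definitions}

Fix a square-free integer $e\ge1$. An \emph{affine space} is a torsor over a finite abelian group annihilated by $e$. Let $M\subset\CC^\times$ be the group generated by $\mu_{8e}$ and the numbers $\sqrt p$, for primes $p\mid e$. Note that
\begin{equation}\label{M}
M\subset\QQ(\mu_{8e}),\qquad \{c\in M:|c|=1\}=\mu_{8e}.
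\end{equation}
Let $S$ be a finite abelian group annihilated by $e$. A function $q:S\to\CC^\times$ is \emph{quadratic} if $b(s,t)=q(s+t)/q(s)q(t)$ is a bicharacter; we no longer require $q(-s)=q(s)$. Then $q(0)=1$ and $q(ks)=q(s)^kb(s,s)^{k(k-1)/2}$. Taking $k=e$ shows that $q$ has values in $\mu_{2e}$.

\begin{defi}
A function $f$ on an affine space is \emph{Gaussian} if $f=0$, or if its support is a coset $w+S$ of a subgroup and $f(w+s)=c\,q(s)$ with $c\in M$ and $q$ quadratic. A matrix with rows and columns indexed by affine spaces $E,E'$ is Gaussian if it is a Gaussian function on $E\times E'$.
\end{defi}

The definition does not depend on the choice of $w$ in the support. All nonzero values of a Gaussian function lie in $M$.

\begin{lemm}\label{closure}
Gaussian functions are closed under pointwise products, pullback along affine maps, and summation over the fibers of affine maps. In particular, a product of Gaussian matrices is Gaussian.
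\end{lemm}
\begin{proof}
Only summation needs an argument. Restrict to the support and choose an origin there. By induction on the order of the kernel, it suffices to sum a quadratic function $q$ over the fibers of $S\to S/N$, where $N=\langle u\rangle$ has prime order $p$. We have
\[
\sum_{t\in N}q(s+t)=q(s)\sum_{t\in N}q(t)b(s,t).
\]

Suppose $b(u,u)\ne1$. Then $S=N\oplus N^\perp$, and on $S/N\cong N^\perp$ the result is $\gamma\,q|_{N^\perp}$, where $\gamma=\sum_{t\in N}q(t)$. If $p=2$, then $\gamma=1\pm i\in M$. If $p$ is odd, then $q(ku)=\exp(2\pi i(\alpha k^2+\alpha'k)/p)$ with integers $\alpha,\alpha'$ and $p\nmid\alpha$. So $\gamma\in\mu_{4p}\sqrt p\subset M$ by the evaluation of the quadratic Gauss sum.

Suppose $b(u,u)=1$. Then $q|_N$ is a character. The result is $p\,q(s)$ if $q(u)b(s,u)=1$, and is zero otherwise. This condition defines either the empty set, or a coset of $N^\perp\supset N$ on which $q$ is $N$-invariant. So the result is a Gaussian function on $S/N$.
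\end{proof}

\subsection{Pauli bases}

Let $P$ be a finite abelian group annihilated by $e$, and let $V$ be an irreducible projective representation of $P$.

\begin{defi}
A basis $(v_x)_{x\in E}$ of $V$ indexed by an affine space is a \emph{Pauli basis} if each $p\in P$ acts by $v_x\mapsto c\,\chi(x)v_{x+t}$. Here $c\in\CC^\times$, $t$ is a translation, and $\chi$ is a character of $E$ for some (equivalently, any) choice of origin, all depending on $p$.
\end{defi}

\begin{lemm}\label{exists}
Let $T\subset P$ be a subgroup acting by commuting operators. Then $V$ has a Pauli basis consisting of eigenvectors of $T$.
\end{lemm}
\begin{proof}
Commutators of operators define an alternating bicharacter on $P$, and $T$ is isotropic for it. Choose a maximal isotropic subgroup $T'\supset T$. The primary parts of $P$ are vector spaces, so $T'$ has an isotropic complement $E$. Rescale the operators so that $E$ acts linearly. Take a common eigenvector $v_0$ of $T'$ and put $v_x=xv_0$ for $x\in E$.

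The group $E$ acts on these vectors by translations. Each element of $T'$ multiplies $v_x$ by a constant times a character of $x$. So the $v_x$ span $V$. They are linearly independent, since $E\cap(T')^\perp=E\cap T'=0$ implies that they have distinct systems of eigenvalues.
\end{proof}

\begin{lemm}\label{transition}
The transition matrix between two Pauli bases of $V$ is a scalar multiple of a unitary Gaussian matrix whose nonzero entries lie in $r^{-1/2}\mu_{2e}$. Here $r$ is a positive integer dividing a power of $e$.
\end{lemm}
\begin{proof}
Write $v_x=\sum_yF(x,y)v'_y$. Let $p\in P$ act by $v_x\mapsto c\chi(x)v_{x+t}$ and $v'_y\mapsto c'\chi'(y)v'_{y+t'}$. Then
\begin{equation}\label{inter}
c\chi(x)F(x+t,y+t')=c'\chi'(y)F(x,y).
\end{equation}
The map $p\mapsto(t,t')$ is a homomorphism; let $S$ be its image. The solutions of (\ref{inter}) for all $p$ are the matrices of $P$-endomorphisms of $V$, so they form a line by Schur's lemma. The part of $F$ supported on a single $S$-coset is again a solution. Hence the support of $F$ is one coset $w+S$.

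Put $q(s)=F(w+s)/F(w)$. By (\ref{inter}), the ratio $q(s+s')/q(s)q(s')$ is a character of $s'$ for each $s$. By symmetry it is a bicharacter, so $q$ is quadratic.

Rescale the operators of $P$ to have determinant of absolute value one. They then preserve both Hermitian forms in which one of the two bases is orthonormal. These forms are proportional by irreducibility, so $F$ is a multiple of a unitary matrix. Each row of $F$ has $r$ nonzero entries, where $r$ is the number of elements of $S$ of the form $(0,t')$. Thus $r^{-1/2}F/F(w)$ is the required matrix.
\end{proof}

\section{Defect cocycle $\nu:G^4\to\mu_{8e}$}\label{defect}

In this section $A$ is an abelian group of square-free exponent $e$, and $\D$ is a $G$-extension of $\vvec_A$. We may assume that $\D$ is strict, and we often write tensor products by juxtaposition. The simple objects $\delta_a$ of $\D_1$ come with associative isomorphisms $\delta_a\delta_b\cong\delta_{a+b}$. Any two isomorphisms built from these between the same two words agree, so we omit them from the notation.

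\subsection{Projective representations on fusion spaces}

Let $I_g$ be a set of representatives of the simple objects of $\D_g$. The group $A\times A$ acts on $\D_g$, and hence on $I_g$, by $x\mapsto\delta_ax\delta_{-b}$. The action on $I_g$ is transitive, because $yx^*$ contains some $\delta_a$ for any $x,y\in I_g$. We choose a base point and identify $I_g$ with a quotient group $(A\times A)/L_g$. Put
\[
X_g=\bigoplus_{x\in I_g}x,\qquad P_g=A\times A\times\widehat{I_g}.
\]

\begin{lemm}\label{U}
There are isomorphisms $U_p:\delta_aX_g\delta_{-b}\to X_g$, for $p=(a,b,\chi)\in P_g$, such that
\begin{enumerate}
\item[(i)] $U_p\circ(\delta_aU_{p'}\delta_{-b})$ is a scalar multiple of $U_{p+p'}$;
\item[(ii)] $U_{(0,0,\chi)}$ acts on the summand $x$ by $\chi(x)$;
\item[(iii)] for fixed $a,b$, the $U_{(a,b,\chi)}$ form a basis of $\Hom(\delta_aX_g\delta_{-b},X_g)$.
\end{enumerate}
\end{lemm}
\begin{proof}
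Choose any isomorphisms $U_{a,b}:\delta_aX_g\delta_{-b}\to X_g$. Their failure to be multiplicative is a $2$-cocycle on $A\times A$ with values in $\mathrm{Aut}(X_g)=\mathrm{Fun}(I_g,\CC^\times)$. Under Shapiro's isomorphism, the map
\[
\HH^2(A\times A,\CC^\times)\to\HH^2(A\times A,\mathrm{Fun}(I_g,\CC^\times))\cong\HH^2(L_g,\CC^\times)
\]
is restriction. It is surjective, since $e$ is square-free and so $L_g$ is a direct summand of $A\times A$. Hence the $U_{a,b}$ can be chosen multiplicative up to scalars. Then $U_{0,0}$ is a scalar, and we normalize it to be the identity.

Let $U_{(a,b,\chi)}$ be $U_{a,b}$ followed by the automorphism acting on $x$ by $\chi(x)$. Now (ii) and (iii) are clear. Property (i) holds because a translate of a character is a scalar multiple of it.
\end{proof}

For $g_1,\dots,g_k\in G$ with product $g$, put
\[
Y=X_{g_1}\cdots X_{g_k},\qquad V(g_1,\dots,g_k)=\Hom(Y,X_g).
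\]
Let $P(g_1,\dots,g_k)$ be the group of tuples $p=(p_1,\dots,p_k;p_0)$ of the form
\[
p_i=(a_{i-1},a_i,\chi_i)\in P_{g_i}\quad(1\le i\le k),\qquad p_0=(a_0,a_k,\chi_0)\in P_g .
\]
After cancelling the factors $\delta_{-a_i}\delta_{a_i}$, we may regard $W_p=U_{p_1}\otimes\dots\otimes U_{p_k}$ as an isomorphism $\delta_{a_0}Y\delta_{-a_k}\to Y$. By Lemma \ref{U}(i), the formula
\begin{equation}\label{action}
p\cdot f=U_{p_0}\circ(\delta_{a_0}f\delta_{-a_k})\circ W_p^{-1}
\end{equation}
defines a projective representation of $P(g_1,\dots,g_k)$ on $V(g_1,\dots,g_k)$.

\begin{prop}\label{irred}
This projective representation is irreducible.
\end{prop}
\begin{proof}
We start with the ladder description of morphisms, cf.\ \cite{BBJ}. Let $Z,Z'\in\D_h$ and $T,T'\in\D_{h'}$. By duality,
\[
\Hom(ZT,Z'T')\cong\Hom(Z'^*Z,T'T^*).
\]
Both objects on the right lie in $\D_1$, so each morphism between them is a sum of morphisms that factor through some $\delta_a$. Hence $\Hom(ZT,Z'T')$ is spanned by the morphisms $s\otimes t$ with $s:Z\delta_{-a}\to Z'$ and $t:\delta_aT\to T'$, for $a\in A$. By Lemma \ref{U}(iii) and induction on $k$, the $W_p$ with given $a_0,a_k$ span $\Hom(\delta_{a_0}Y\delta_{-a_k},Y)$.

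Take $a_0=a_k=0$. The corresponding $W_p$ span $\End(Y)$ and are closed under inversion up to scalars. The $U_{p_0}$ vary independently of them and span $\End(X_g)$. So an invariant subspace is an $(\End(X_g),\End(Y))$-subbimodule of $\Hom(Y,X_g)$. By semisimplicity it is a sum of some of the spaces $\Hom(Y,z)$, $z\in I_g$. A general $p$ maps $\Hom(Y,z)$ onto $\Hom(Y,z')$, where $z'\cong\delta_{a_0}z\delta_{-a_k}$. Thus these spaces are permuted transitively, and the result follows.
\end{proof}

Apply Lemma \ref{exists} to $V(g,h)$ and the subgroup $T$ given by $a_0=a_1=a_2=0$. An element of $T$ acts on $\Hom(xy,z)$ by $\chi_0(z)\chi_1(x)^{-1}\chi_2(y)^{-1}$. So we obtain a Pauli basis $(v_\epsilon)_{\epsilon\in E_{g,h}}$ with
\[
v_\epsilon\in\Hom\bigl(x(\epsilon)\,y(\epsilon),\,z(\epsilon)\bigr).
\]
For each $\chi\in\widehat{I_g}$ the function $\chi(x(\epsilon))$ is a constant times a character of $\epsilon$. Hence the label map $x:E_{g,h}\to I_g$ is affine, and likewise so are $y$ and $z$.

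We fix such a basis for every pair $g,h$. This fixes bases in all fusion spaces of $\D$. A tree basis of $V(g_1,\dots,g_k)$ is indexed by the subset of a product of spaces $E_{\cdot,\cdot}$ on which the labels of the inner edges match. Since the label maps are affine, this subset is an affine space.

\begin{lemm}\label{tree}
Both tree bases of $V(g,h,k)$ are Pauli bases.
\end{lemm}
\begin{proof}
The left tree basis consists of the morphisms $v_{\epsilon'}\circ(v_\epsilon\otimes\id)$, where $\epsilon\in E_{g,h}$, $\epsilon'\in E_{gh,k}$ and $z(\epsilon)=x(\epsilon')$. For the other pairs $(\epsilon,\epsilon')$ this composite is zero.

Let $p=(p_1,p_2,p_3;p_0)\in P(g,h,k)$ and put $p_{12}=(a_0,a_2,1)\in P_{gh}$. For $f\in V(g,h)$ and $f'\in V(gh,k)$, formula (\ref{action}) gives
\[
p\cdot\bigl(f'\circ(f\otimes\id)\bigr)=\bigl((p_{12},p_3;p_0)\cdot f'\bigr)\circ\bigl(((p_1,p_2;p_{12})\cdot f)\otimes\id\bigr),
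\]
since the two occurrences of $U_{p_{12}}$ on the right cancel. So $p$ sends the vector indexed by $(\epsilon,\epsilon')$ to $c\chi(\epsilon)\chi'(\epsilon')$ times the composite indexed by $(\epsilon+t,\epsilon'+t')$, where $c,\chi,\chi',t,t'$ depend only on $p$. The latter composite is nonzero, so it belongs to the basis. The right tree basis is treated in the same way.
\end{proof}

\subsection{Computation of the defect}

Let $F_{g,h,k}$ be the matrix expressing the left tree basis of $V(g,h,k)$ in terms of the right one. It is the direct sum of all $F$-matrices of $\D$ with inputs of degrees $g,h,k$. By Proposition \ref{irred} and Lemmas \ref{transition} and \ref{tree},
\[
F_{g,h,k}=\lambda(g,h,k)\,F^\circ_{g,h,k},
\]
where $\lambda(g,h,k)\in\CC^\times$ and $F^\circ_{g,h,k}$ is a unitary Gaussian matrix as in Lemma \ref{transition}. The $F^\circ_{g,h,k}$ are the associativity matrices of a $G$-quasi-monoidal twist of $\D$. They satisfy the pentagon equation up to the cocycle $\nu=(\partial\lambda)^{-1}$.

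\begin{prop}\label{nu}
The cocycle $\nu$ takes values in $\mu_{8e}$.
\end{prop}
\begin{proof}
Consider the five tree bases of $V(g,h,k,l)$, each indexed by an affine space. An edge of the pentagon changes two vertices of a tree and keeps the third. So an entry of its transition matrix is an entry of the appropriate matrix $F$, multiplied by the Kronecker delta in the index of the third vertex.

Replace $F$ by $F^\circ$ in these five matrices. The new matrices are Gaussian by Lemma \ref{closure}. They are unitary, because they are direct sums of blocks of the $F^\circ$. Let $\Pi_3$ and $\Pi_2$ be their products along the paths of length three and two in the pentagon. These products are again unitary and Gaussian. The pentagon axiom of $\D$ reads
\[
\lambda(g,h,k)\lambda(g,hk,l)\lambda(h,k,l)\,\Pi_3=\lambda(gh,k,l)\lambda(g,h,kl)\,\Pi_2,
\]
that is, $\Pi_3=\nu(g,h,k,l)\Pi_2$. Comparing a nonzero entry gives $\nu(g,h,k,l)\in M$, and unitarity gives $|\nu(g,h,k,l)|=1$. Now use (\ref{M}).
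\end{proof}

\begin{theo}\label{extension}
Let $A$ be abelian of square-free exponent $e$, and let $\D$ be a $G$-extension of $\vvec_A$. There are bases of the fusion spaces of $\D$ in which all $F$-matrices are unitary and each nonzero $6j$-symbol has the form $\zeta/\sqrt r$. Here $\zeta\in\mu_{8e|G|}$ and $r$ is a positive integer dividing a power of $e$. In particular, $\D$ has a split form over $\QQ(\mu_{8e|G|})$.
\end{theo}
\begin{proof}
By Proposition \ref{nu} and Lemma \ref{cochain}, there is a $2$-cochain $\beta$ such that $\lambda/\partial\beta$ takes values in $\mu_{8e|G|}$. Multiply the basis of $V(g,h)$ by $\beta(g,h)$. This replaces $F$ by $(\lambda/\partial\beta)F^\circ$.
\end{proof}

\section{Split forms over $\QQ(\mu_{8n^3})$}\label{forms}

\begin{theo}\label{main}
Let $\C$ be weakly group-theoretical with $\FPdim(\C)=n$. Then $\C$ has a split form over $K=\QQ(\mu_{8n^3})$.
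\end{theo}
\begin{proof}
Write $\C\simeq{}_Q\D_Q$ as in Proposition \ref{presentation}. Let $e$ be the exponent of $A$ and put $m=8e|G|$. Note that $m|G|^2$ divides $8n^3$. Choose bases as in Theorem \ref{extension}, and let $\D_K$ be the resulting split form. We will use the following observation.

\smallskip
$(*)$ \emph{If at most one of the simple objects $x_1,\dots,x_k$ is not invertible, then any two tree basis vectors of $\Hom(x_1\cdots x_k,z)$ differ by a factor in $\mu_m$.}
\smallskip

Indeed, they differ by a product of $F$-matrices of size one and their inverses, and a number $\zeta/\sqrt r$ of absolute value one equals $\zeta$.

For $h,h'\in H$ let $v_{h,h'}:h\otimes h'\to hh'$ be the basis vector. The multiplication of $Q$ has components $\psi(h,h')v_{h,h'}$. The scalars $\psi(h,h')$ are nonzero, since the multiplication $h\otimes Q\to Q$ is a nonzero map of simple modules. By associativity and $(*)$, the coboundary $\partial\psi$ takes values in $\mu_m$. By Lemma \ref{cochain}, after rescaling the summands of $Q$ we may assume that $\psi$ takes values in $\mu_{m|H|}$.

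Thus the multiplication of $Q$ is rational. A unit, and a bimodule section of the multiplication, are solutions of systems of linear equations over $K$. These systems are solvable over $\CC$, hence over $K$. So $Q$ is a separable algebra in $\D_K$. Let $\C_K$ be its category of bimodules. It is a semisimple rigid tensor category, and its morphism spaces commute with extension of scalars. Over $K$, as over $\CC$, each simple bimodule is a summand of a free bimodule $QxQ$ with $x$ simple. Hence it suffices to prove that
\[
\End_{\C_K}(QxQ)=\Hom_{\D_K}(x,QxQ)=\bigoplus_{(h,k)\in S}\Hom_{\D_K}(x,hxk)
\]
is a product of matrix algebras over $K$. Here $S=\{(h,k):hxk\cong x\}$ is a subgroup of $H\times H^{\mathrm{op}}$. For $(h,k)\in S$ the degree of $k$, and hence $k$ itself, is determined by $h$. So $|S|$ divides $|H|$, which divides $|G|$.

Let $w_{h,k}:x\to hxk$ be the inverse of the left tree basis vector. The product of the endomorphisms given by $w_{h,k}$ and $w_{h',k'}$ corresponds to
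\[
\psi(h,h')\psi(k',k)\,(v_{h,h'}\otimes\id_x\otimes v_{k',k})\circ(\id_h\otimes w_{h',k'}\otimes\id_k)\circ w_{h,k}.
\]
By $(*)$ applied to the objects $h,h',x,k',k$, this morphism lies in $\mu_{m|H|}\,w_{hh',k'k}$. So the elements $\zeta w_{h,k}$ with $\zeta\in\mu_{m|H|}$ form a group $\Gamma$ of order $m|H||S|$. This group spans $\End_{\C_K}(QxQ)$, which is therefore a quotient of $K[\Gamma]$. Since $|\Gamma|$ divides $8n^3$, the result follows from (P7).
\end{proof}

\begin{lemm}\label{pivotal}
Let $\C$ be as in Theorem \ref{main}, and let $\C_K$ be a split form over any field $K\supset\mu_{8n}$. Then every pivotal structure on $\C$ is rational.
\end{lemm}
\begin{proof}
A pivotal structure $j$ differs from the one in (P5) by a character of the universal grading group, whose order divides $n$. Hence for simple $x$ the trace of $j_x$ lies in $\mu_n\FPdim(x)$, which is contained in $K^\times$ by (P5). The trace is a nonzero rational functional on the line $\Hom(x,x^{**})$. So $j_x$ is rational.
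\end{proof}

The Turaev--Viro state sum of a split spherical category over $K$ takes values in $K$, see \cite{TV}. Thus we get

\begin{coro}
The Turaev--Viro invariants of closed oriented $3$-manifolds associated with a spherical weakly group-theoretical fusion category of Frobenius--Perron dimension $n$ lie in $\QQ(\mu_{8n^3})$. \qed
\end{coro}

\section{Tensor functors and braidings}\label{functors}

We descend additional structures by encoding them in a larger fusion category.

\begin{prop}\label{module}
Let $\C$ be weakly group-theoretical with $\FPdim(\C)=n$, and let $K=\QQ(\mu_{64n^6})$.
\begin{enumerate}
\item[(i)] Let $\M=\C_R$ be an indecomposable semisimple $\C$-module category, and let $\C^\vee={}_R\C_R$. Then $\C$, $\C^\vee$ and the $(\C,\C^\vee)$-bimodule category $\M$ have compatible split $K$-forms.
\item[(ii)] Every surjective tensor functor $\Phi:\C\to\A$ onto a fusion category is the complexification of a tensor functor $\Phi_K:\C_K\to\A_K$ between split $K$-forms.
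\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\widetilde\T=(\C\boxtimes\C)\rtimes\Z/2$, where the generator $s$ swaps the factors. Let $\T$ be the category of bimodules over $\one\boxtimes R$ in $\widetilde\T$. By (P1) it is weakly group-theoretical, and $\FPdim(\T)=2n^2$. So $\T$ has a split $K$-form by Theorem \ref{main}.

The even part of $\T$ is $\C\boxtimes\C^\vee$. An odd object has the form $Z\otimes s$, where $Z\in\C\boxtimes\C$ has a left action of $\one\boxtimes R$ and a commuting right action of $R\boxtimes\one$. So the odd part is $\C_R\boxtimes{}_R\C$. Left multiplication by $\C$ and right multiplication by $\C^\vee$ both act through the first factor. Hence, for a fixed simple $y\in{}_R\C$, the full subcategory $\C_R\boxtimes y$ is a $(\C,\C^\vee)$-bimodule category equivalent to $\M$. The required forms are the corresponding three full subcategories of $\T_K$.

(ii) Apply (i) to $\M=\A$, which is indecomposable since $\Phi$ is surjective. The dual of a surjective functor is fully faithful \cite[Proposition 5.3]{ENO1}, so right multiplication identifies $\A$ with a fusion subcategory of $\C^\vee$. Let $\A_K\subset\C^\vee_K$ be its split form, and let $m_0\in\M_K$ correspond to $\one\in\A$. The functor $Z\mapsto m_0\otimes Z$ is an equivalence $\A_K\to\M_K$ of right $\A_K$-module categories. Thus $\C_K$ acts on $\A_K$ by right module endofunctors. Such an action is a tensor functor $\Phi_K:\C_K\to\A_K$, and its complexification is $\Phi$.
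\end{proof}

\begin{theo}\label{hopf}
Let $\cH$ be a semisimple Hopf algebra of dimension $n$ such that $\Rep(\cH)$ is weakly group-theoretical. Then $\cH$ has a form $\cH_K$ over $K=\QQ(\mu_{64n^6})$ such that $\cH_K$ and $\cH_K^*$ are products of matrix algebras over $K$.
\end{theo}
\begin{proof}
Apply Proposition \ref{module}(i) to $\C=\Rep(\cH)$ and $\M=\vvec$. The action on $\M_K=\vvec_K$ is a fiber functor $\Phi_K$ on $\C_K$. The Hopf algebra $\cH_K=\End(\Phi_K)$ is a form of $\cH$, and it is a product of matrix algebras because $\C_K$ is split.

The $\C_K$-module endofunctors of $\vvec_K$ are the finite-dimensional $\cH_K$-comodules. So the simple objects of $\C^\vee_K$ give $\cH_K$-comodules whose complexifications exhaust the simple $\cH$-comodules. Hence $\cH_K^*$ is also a product of matrix algebras.
\end{proof}

\begin{theo}\label{braided}
Let $\C$ be a weakly group-theoretical braided fusion category with $\FPdim(\C)=n$. Then $\C$ has a split braided form over $K=\QQ(\mu_{64n^{12}})$. Every ribbon structure on $\C$ descends to this form.
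\end{theo}
\begin{proof}
The braiding $c$ makes $\Phi=\otimes:\C\boxtimes\C\to\C$ a surjective tensor functor. It sends the canonical isomorphism
\[
t_{y,x}:(\one\boxtimes y)\otimes(x\boxtimes\one)\to(x\boxtimes\one)\otimes(\one\boxtimes y)
\]
to $c_{y,x}$. By Proposition \ref{module}(ii), $\Phi$ has a form $\Phi_K:(\C\boxtimes\C)_K\to\C_K$.

The functor $\Phi_K$ restricts to an equivalence on the full subcategory corresponding to each factor. Taking quasi-inverses, we see that the two inclusions $\C\to\C\boxtimes\C$ are defined over $K$, together with the identifications of their composites with $\Phi$ with the identity. For simple $x,y$, the morphism $t_{y,x}$ is an isomorphism between simple objects, so it is a complex multiple of a rational morphism. Hence
\[
c_{y,x}\in\beta(y,x)\,\Hom_{\C_K}(y\otimes x,x\otimes y)
\]
for a unique class $\beta(y,x)\in\CC^\times/K^\times$.

By the hexagon axioms, $\beta(y,z)=\beta(y,x)\beta(y,x')$ whenever $z$ is a simple summand of $x\otimes x'$, and similarly in the first variable. So $\beta$ is a bicharacter of the universal grading group $U$ of $\C$, which is abelian. Now use the spherical structure of (P5), which is rational by Lemma \ref{pivotal}. The partial trace of $c_{x,x}$ is the twist $\theta_x$. By (P6) applied to $\cZ(\C)\supset\C$, we have $\theta_x\in\mu_{n^6}\subset K^\times$. Hence $\beta(x,x)=1$, that is, $\beta$ is alternating.

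Write $U$ as a direct sum of cyclic groups with generators $u_i$. Define a bicharacter $\gamma:U\times U\to\CC^\times/K^\times$ by $\gamma(u_i,u_j)=\beta(u_i,u_j)$ for $i<j$, and $\gamma(u_i,u_j)=1$ otherwise. Then $\beta(y,x)=\gamma(y,x)/\gamma(x,y)$.

Replace the $K$-subspace $\Hom_{\C_K}(x\otimes y,z)$ of each fusion space by its multiple $\gamma(x,y)\Hom_{\C_K}(x\otimes y,z)$. The associator preserves the new $K$-subspaces, because $\gamma$ is a $2$-cocycle. The braiding $f\mapsto f\circ c_{y,x}$ preserves them, because $\gamma(x,y)\beta(y,x)=\gamma(y,x)$. So they define a split braided form. The last assertion follows from Lemma \ref{pivotal}.
\end{proof}

We close with two questions.

\begin{ques}
Can one construct a split cyclotomic form of a fusion category of integer Frobenius--Perron dimension without knowing that it is weakly group-theoretical?
\end{ques}

\begin{ques}
If $\omega$ generates $\HH^3(\Z/n,\CC^\times)$, then the field of any split form of $\vvec_{\Z/n}^\omega$ contains the gauge invariant $\prod_j\omega(1,j,1)$, a primitive $n$-th root of unity. Can $8n^3$ be replaced by $8n$ in Theorem \ref{introA}?
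\end{ques}

\end{document}
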